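\documentclass[12pt]{amsart}
\usepackage{fullpage,times}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\ponepone}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\uuu}{\mathbf{1}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A Direct Proof of the Fock Space Formula for Severi Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Pandharipande wrote the generating series of Severi degrees of $\ponepone$ as a matrix element on Fock space. We prove their formula by classical function theory, with no degeneration formula, relative invariants, or tropical correspondence theorem. When the first coordinates of the point conditions have very different sizes, an Euler characteristic inequality forces every solution to consist of copies of $\pone$ joined by annuli. The solutions of a given shape are then counted by the inverse function theorem.
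\end{abstract}

\maketitle

\section{Introduction}

Let $S=\ponepone$, with coordinates $(x,y)$. The Severi degrees of $S$ answer the following question:

\vspace{8pt}
\noindent{\em How many curves of genus $g$ and bidegree $(d_1,d_2)$, not necessarily irreducible, contain $2d_1+2d_2+g-1$ general points of $S$?}
\vspace{8pt}

\noindent Y. Cooper and R. Pandharipande \cite{CP} showed that the answers for all genera and degrees are generated by the exponential of one operator $\MM_S$ on Fock space. Their result is Theorem \ref{main} below.

The earlier routes to the formula known to us each pass through a substantial general theorem. The argument of \cite{CP} rests on relative Gromov-Witten theory and the degeneration formula \cite{IP,LR,Li}. F. Block and L. G\"ottsche \cite{BG} derive it from the floor diagrams of E. Brugall\'e and G. Mikhalkin \cite{BM}; see also \cite{CJMR}. Floor diagrams, in turn, are known to count curves either by the tropical correspondence theorem \cite{Mk,Sh,Ty} or again by the degeneration formula \cite{Br,Bo,D}. The operator can also be matched with the recursions of Caporaso-Harris and Vakil \cite{CH,V}, see \cite{C}. These require an analysis of generalized Severi varieties along their boundaries.

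None of these theorems is used here. We keep the surface fixed and regard a curve in $S$ as a branched cover of the $y$-line carrying a meromorphic function $x$. The point conditions $(x_i,y_i)$ are chosen with $|x_1|\ll\dots\ll|x_n|$. One chain of inequalities, \eqref{chain}, then determines the shape of every solution. The curves of a given shape have explicit parameters, and after a change of coordinates the point conditions read $\theta^w=\text{constant}$, one equation for each parameter. Beyond basic facts about Riemann surfaces and stable maps, we need only two textbook results, Bloch's theorem and Grauert's base change theorem. Both are stated where they are used.

Several ideas are borrowed. Floor diagrams, their multiplicities, and the use of stretched point configurations are due to Brugall\'e and Mikhalkin \cite{BM}, and Theorem \ref{floor} is the disconnected form of their formula for $S$. Our inequality is a complex analytic relative of the counting in their tropical argument. Reading the diagrams as Feynman diagrams (Proposition \ref{wick}) is due to Block and G\"ottsche \cite{BG}. The closest precedent for our gluing step is the work of L. Lang \cite{La}, who realizes tropical curves by exponentiating integrals of normalized differentials on degenerating surfaces. The expansion of a differential along a neck is classical \cite{F}. What is new is the direct proof of Theorem \ref{floor} in Section \ref{proof}.

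\section{Severi theory}\label{severi}

A map $f=(x,y):C\to S$ has class $(d_1,d_2)$ if $\deg x=d_1$ and $\deg y=d_2$. Domains may be disconnected, and the genus is defined by $g-1=-\chi(\mathcal{O}_C)$. For $(d_1,d_2)\ne(0,0)$, put
$$n=2d_1+2d_2+g-1.$$
Let $\overline{M}$ be the moduli space of $n$-pointed stable maps of genus $g$ and class $(d_1,d_2)$ which are constant on no connected component. Let $\ev:\overline{M}\to S^n$ be the evaluation map. As in \cite{CP}, the Severi degree is the Gromov-Witten invariant
$$N^\bullet_{g,(d_1,d_2)}=\int_{[\overline{M}]^{vir}}\ev^*[\text{point}],$$
taken to be $0$ for $n<0$. The partition function is
$$\mathsf{Z}^{\ponepone}=1+\sum_{g\in\Z}\ \sum_{(d_1,d_2)\neq(0,0)}N^\bullet_{g,(d_1,d_2)}\,u^{g-1}\frac{t^n}{n!}\,Q_1^{d_1}Q_2^{d_2}.$$

Let $M^\circ\subset\overline{M}$ be the open locus of immersions with nonsingular domain and no automorphisms. The normal bundle of an immersion is $K_C\otimes f^*K_S^{-1}$, which has no $H^1$ because $K_S^{-1}$ is ample. So $M^\circ$ is unobstructed: it is nonsingular of dimension $2n$, and the virtual class restricts to its fundamental class \cite{BF}. By generic smoothness, $\ev|_{M^\circ}$ is \'etale over a dense Zariski open set $W\subset S^n$. Since $\overline{M}$ is proper, we obtain the only property of the virtual class that we need:
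\begin{equation}\label{count}
\text{if $\mathbf{p}\in W$ and $\ev^{-1}(\mathbf{p})\subset M^\circ$, then }\ N^\bullet_{g,(d_1,d_2)}=\#\ev^{-1}(\mathbf{p}).
\end{equation}

\section{Fock space}

The Fock space of \cite{CP} is generated from a vacuum $v_\emptyset$ by operators $\alpha_k[\uuu]$ and $\alpha_k[\ppp]$, for $k\in\Z\setminus\{0\}$. Those with $k>0$ annihilate $v_\emptyset$, and the only nonzero brackets are given by $[\alpha_k[\uuu],\alpha_l[\ppp]]=k\,\delta_{k+l,0}$. We identify the space with the polynomial ring in variables $A_k,B_k$ by setting $v_\emptyset=1$ and, for $k>0$,
$$\alpha_{-k}[\uuu]=A_k,\qquad \alpha_{-k}[\ppp]=B_k,\qquad \alpha_k[\uuu]=k\frac{\partial}{\partial B_k},\qquad \alpha_k[\ppp]=k\frac{\partial}{\partial A_k}.$$
For a partition $\mu$ of length $\ell(\mu)$, let $\zz(\mu)=|\Aut(\mu)|\prod_i\mu_i$. The standard basis and inner product are
$$|\mu,\nu\rangle=\frac{\prod_iA_{\mu_i}\prod_jB_{\nu_j}}{\zz(\mu)\zz(\nu)},\qquad
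\langle\mu,\nu\,|\,\mu',\nu'\rangle=\frac{u^{-\ell(\mu)-\ell(\nu)}}{\zz(\mu)\zz(\nu)}\,\delta_{\mu\nu'}\delta_{\nu\mu'}.$$
The energy operator $|\cdot|$ multiplies $|\mu,\nu\rangle$ by $|\mu|+|\nu|$. Writing $\alpha_{\pm\mu}[\uuu]=\frac{1}{|\Aut(\mu)|}\prod_i\alpha_{\pm\mu_i}[\uuu]$, we set
$$\MM_S(u,Q)=\sum_{k>0}\alpha_{-k}[\ppp]\alpha_k[\ppp]+Q\sum_{|\mu|=|\nu|>0}u^{\ell(\mu)-1}\alpha_{-\mu}[\uuu]\alpha_\nu[\uuu],
\qquad \vv=\sum_{d\ge0}|(1^d),\emptyset\rangle.$$

\begin{Theorem}[Cooper-Pandharipande]\label{main}
$\mathsf{Z}^{\ponepone}=e^{tQ_2/u}\,\big\langle\,\vv\ |\ Q_1^{|\cdot|}\exp\big(t\MM_S(u,Q_2)\big)\ |\ \vv\,\big\rangle$.
\end{Theorem}

\section{Floor diagrams}

\subsection{Definition}

\begin{defn}
A diagram $\Gamma$ with $n$ labels consists of a subset $J\subset\{1,\dots,n\}$ and, for each label $i\notin J$, a source $i^-\in J\cup\{0\}$, a target $i^+\in J\cup\{n+1\}$, and an integer weight $w_i\geq1$. We require:
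\begin{enumerate}
\item[(i)] $i^-<i<i^+$,
\item[(ii)] $w_i=1$ if $i^-=0$ or $i^+=n+1$,
\item[(iii)] $\sum_{i^+=j}w_i=\sum_{i^-=j}w_i$ for each $j\in J$.
\end{enumerate}
The multiplicity of $\Gamma$ is $\mult(\Gamma)=\prod_{i\notin J}w_i^2$.
\end{defn}

Labels in $J$ are {\em floors}, and the others are {\em edges}. A {\em flag} is a pair $\phi=(j,i)$ of a floor $j$ and an edge $i$ with $j\in\{i^-,i^+\}$. Its signed weight is $w_\phi=w_i$ if $j=i^+$, and $w_\phi=-w_i$ if $j=i^-$.

By (iii), the total weight of the edges with $i^-\le k<i^+$ is the same for all $0\le k\le n$. Call it $d_1$. Then $d_1$ edges have source $0$, and $d_1$ edges have target $n+1$. All weights are at most $d_1\le n$, so there are finitely many diagrams with $n$ labels. With $d_2=|J|$, the {\em class} of $\Gamma$ is $(d_1,d_2)$, and the {\em genus} is defined by $n=2d_1+2d_2+g-1$. Counting labels gives
\begin{equation}\label{genus}
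g-1=\#\{\text{edges with two flags}\}-\#\{\text{edges with no flag}\}-d_2.
\end{equation}

\subsection{Matrix elements}

\begin{Proposition}\label{wick}
The right side of Theorem \ref{main} equals $\sum_\Gamma\mult(\Gamma)\,u^{g-1}\frac{t^n}{n!}Q_1^{d_1}Q_2^{d_2}$, summed over all diagrams. The empty diagram contributes $1$.
\end{Proposition}

\begin{proof}
Let $V(\tau)$ be the operator which substitutes $B_k+k\tau^{-k}$ for each $B_k$ and then multiplies by $\exp(u\sum_kA_k\tau^k)$. By Taylor's formula, $V(\tau)=\sum_{\mu,\nu}u^{\ell(\mu)}\tau^{|\mu|-|\nu|}\alpha_{-\mu}[\uuu]\alpha_\nu[\uuu]$. Hence, with $\CT$ denoting the constant term,
$$\mathsf{N}:=\MM_S(u,Q_2)+\frac{Q_2}{u}=\sum_{k>0}kB_k\frac{\partial}{\partial A_k}+\frac{Q_2}{u}\CT_\tau V(\tau).$$
The operator $\mathsf{N}$ preserves energy, and $Q_1^{|\cdot|}\vv=e^{Q_1A_1}$. So the right side of Theorem \ref{main} is $\sum_n\frac{t^n}{n!}\langle\vv|\mathsf{N}^ne^{Q_1A_1}\rangle$. Pairing with $\vv$ is evaluation at $A_k=0$, $B_k=\delta_{k1}/u$.

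Expand $\mathsf{N}^n$, numbering the factors in the order in which they act. Let $J$ be the set of positions $j$ where the second summand is chosen, with variable $\tau_j$. Just before position $i$, the vector depends on the $A_k$ only through the factor
$$\exp\sum_kA_k\Big(Q_1\delta_{k1}+u\sum_{j\in J,\,j<i}\tau_j^k\Big).$$
If $i\notin J$, the $i^{th}$ operator therefore acts as multiplication by a linear form in the $B_k$. The later positions in $J$ then shift these $B_k$. After the final evaluation,
$$\langle\vv|\mathsf{N}^ne^{Q_1A_1}\rangle=\sum_J\Big(\frac{Q_2}{u}\Big)^{|J|}\CT\prod_{i\notin J}\ \sum_{k>0}k\Big(Q_1\delta_{k1}+u\sum_{j\in J,\,j<i}\tau_j^k\Big)\Big(\frac{\delta_{k1}}{u}+k\sum_{j\in J,\,j>i}\tau_j^{-k}\Big).$$
To choose a term in the $i^{th}$ factor is to choose a weight $k$, a source, and a target satisfying (i) and (ii). The numerical coefficient of the term is $k^2$. Taking the constant term in all the $\tau_j$ imposes (iii). The exponents of $Q_1$ and $Q_2$ are $d_1$ and $d_2$, and the exponent of $u$ is $-d_2+(n-d_2-d_1)-d_1=g-1$.
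\end{proof}

Theorem \ref{main} is thus equivalent to the following statement.

\begin{Theorem}\label{floor}
$N^\bullet_{g,(d_1,d_2)}=\sum_\Gamma\mult(\Gamma)$, summed over the diagrams of genus $g$ and class $(d_1,d_2)$.
\end{Theorem}

For example, in genus $0$ and class $(2,2)$ there is one diagram of multiplicity $4$ and there are eight of multiplicity $1$. They account for the $12$ rational curves through $7$ points.

\section{Proof of Theorem \ref{floor}}\label{proof}

\subsection{Overview}
Fix $g,d_1,d_2$ with $n\ge0$. Choose distinct $y_1,\dots,y_n\in\com$ such that $W$ contains a configuration with these second coordinates. Such configurations are dense among all those with the same second coordinates. So we can choose $x_1,\dots,x_n\in\com^*$, depending on an index $m\to\infty$, such that $\big((x_i,y_i)\big)_i\in W$ and
\begin{equation}\label{stretch}
|x_{i+1}/x_i|\to\infty\qquad(1\le i<n).
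\end{equation}
The index $m$ is mostly omitted from the notation. A {\em solution} is a point of $\overline{M}$ whose marked points $p_i$ map to $(x_i,y_i)$.

Section \ref{models} attaches to each diagram $\Gamma$ a family of branched covers of the $y$-line. Section \ref{cutting} shows that all solutions come from these families, and Section \ref{gluing} shows that the family of $\Gamma$ contains $\mult(\Gamma)$ solutions.

\subsection{Sheets and necks}\label{models}
Choose $r>0$ so that the discs $D_i=\{|y-y_i|\le r\}$ are disjoint. Let $\Gamma$ be a diagram, and let $\zeta=(\zeta_\phi)$ be a vector of small complex numbers indexed by its flags. For each floor $j$, take a copy of the $y$-line, called {\em sheet} $j$, with marked point $p_j$ at $y=y_j$. We modify the sheets over the discs $D_i$ of the edges.

\vspace{6pt}
\noindent$\bullet$ If the edge $i$ has two flags $\phi$ and $\phi'$, remove the interior of $D_i$ from their two sheets and insert the {\em neck}
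$$P_i=\big\{(z_\phi,z_{\phi'})\ \big|\ z_\phi z_{\phi'}=\zeta_\phi\zeta_{\phi'},\ \ y:=y_i+z_\phi+z_{\phi'}-\zeta_\phi-\zeta_{\phi'}\in D_i\big\},$$
with marked point $p_i=(\zeta_\phi,\zeta_{\phi'})$. The neck is a double cover of $D_i$, ramified where $z_\phi=z_{\phi'}$. On one boundary circle $z_\phi$ is close to $y-y_i$, and on the other $z_{\phi'}$ is. Using $y$, glue these circles to the sheets of $\phi$ and $\phi'$ respectively.

\vspace{6pt}
\noindent$\bullet$ If the edge $i$ has one flag $\phi$, let $P_i$ be the disc $D_i$ in the sheet of $\phi$, with coordinate $z_\phi=y-y_i+\zeta_\phi$. Let $p_i$ be the point $z_\phi=\zeta_\phi$, and let $q_i$ be the point $z_\phi=0$.

\vspace{6pt}
We obtain a proper flat family of nodal curves $C_\zeta$ over a polydisc $\Omega$ about $0$, with maps $y:C_\zeta\to\pone$ of degree $|J|$. The curve $C_\zeta$ is nonsingular if no $\zeta_\phi$ vanishes. For a flag $\phi=(j,i)$, let $\gamma_\phi$ be the counterclockwise circle $\partial D_i$ on sheet $j$.

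\begin{defn}
Suppose no $\zeta_\phi$ vanishes. A map of type $(\Gamma,\zeta)$ is the disjoint union of
\begin{enumerate}
\item[(a)] a map $(x,y):C_\zeta\to S$, where the meromorphic function $x$ has no zeros or poles away from the $q_i$, has winding number $w_\phi$ along each $\gamma_\phi$, and takes the value $x_i$ at each marked point $p_i$ of $C_\zeta$,
\item[(b)] for each edge $i$ with no flag, the line $y=y_i$ marked at $(x_i,y_i)$.
\end{enumerate}
\end{defn}

For small $\zeta$, the notion is unchanged if $r$ is decreased. The function $x$ has one simple zero for each edge with source $0$. Together with \eqref{genus}, this shows that the map has the class and genus of $\Gamma$.

The marked map determines its type. Indeed, $i$ is a floor exactly when the component of $y^{-1}(D_i)$ through $p_i$ is a disc on which $x$ has no zero or pole. The sheets, sources, targets, and weights can then be read off. The coordinates $z_\phi$, and hence the numbers $\zeta_\phi=z_\phi(p_i)$, are fixed by the branch values of $y$ and by the points $q_i$.

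\subsection{Cutting}\label{cutting}

\begin{Proposition}\label{cut}
Let $f_m$ be solutions for infinitely many indices $m$. Along a subsequence, $f_m$ has type $(\Gamma,\zeta_m)$, where $\Gamma$ is a fixed diagram of genus $g$ and class $(d_1,d_2)$, and $\zeta_m\to0$.
\end{Proposition}

\subsubsection{Removing the nodes}
Let $f=f_m$ have domain $C$. Suppose the normalization of the irreducible component $v$ has class $(a_v,b_v)$ and genus $g_v$, and contains $\delta_v$ preimages of nodes. Then
$$n=\sum_v\big(2a_v+2b_v+g_v-1+\tfrac12\delta_v\big).$$
Every term is nonnegative: a contracted component carries at most one marked point, so stability gives $\delta_v\geq2$ if $g_v=0$. The term of a noncontracted component is positive.

Let $C'$ be the normalization of the union of the noncontracted components on which $x$ is not identically $0$ or $\infty$. Let $(a,b)$ be its class and $g'$ its genus. Then
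$$n':=2a+2b+g'-1\ \le\ n.$$
If equality holds, no noncontracted component has been discarded and none contains a node. Since no connected component is contracted, $C=C'$ in that case. In any case, the image of $C'$ contains all the $(x_i,y_i)$, so we may regard $p_1,\dots,p_n$ as points of $C'$. Passing to a subsequence, we assume $a,b,g'$ are independent of $m$.

\subsubsection{The pieces}
Call {\em special} the branch values of $y$ on the components of $C'$ where $y$ is nonconstant, and the values of $y$ at the zeros and poles of $x$. Their number is bounded. Along a subsequence, they converge into a finite set $\Sigma\subset\pone$, which we enlarge to contain $\infty$ and all the $y_i$. Choose disjoint closed discs about the points of $\Sigma$. After decreasing $r$, the disc about $y_i$ is $D_i$. Let $Y\subset\com$ be the complement of their interiors. From now on, $m$ is large.

Cut $C'$ along $y^{-1}(\partial Y)$. The components over $Y$ are the {\em outer pieces}. They are unramified covers of $Y$, and their number $\kappa$ is at most $b$. The components over the discs are the {\em inner pieces}. The valence of an inner piece $P$ is
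$$\val(P)=\#\{\text{boundary circles of }P\}+\#\{\text{zeros and poles of $x$ on $P$, with multiplicity}\}.$$
If $P$ has no boundary, then $y$ is constant on $P$, so $x$ is not, and $\val(P)\ge2$. Hence $\val(P)\geq1$ always. A piece of valence $1$ has one boundary circle and no zero or pole of $x$. We call it a {\em cap} of the adjacent outer piece.

\begin{Lemma}\label{bloch}
There is a constant $K$, independent of $m$, such that $\max|x|\le K\min|x|$ on the union of any outer piece with its caps.
\end{Lemma}

\begin{proof}
Bloch's theorem \cite[XII.1]{Con} states that the image of a function $h$ holomorphic on $|y-y_0|\le\rho$ contains a disc of radius $\rho|h'(y_0)|/72$. The special values stay away from $Y$. So there is a fixed $\rho>0$ such that, near any point of an outer piece, $h=\log x$ is a holomorphic function on a $y$-disc of radius $\rho$.

Any disc of radius greater than $\pi a$ contains $a+1$ points congruent modulo $2\pi\ii$. Where $x$ is nonconstant, it takes no value more than $a$ times. Therefore $|dh/dy|\le72\pi a/\rho$ on the outer pieces. Each of these is a connected cover of $Y$ of degree at most $b$, so has bounded diameter in the metric $|dy|$. This bounds the oscillation of $\log|x|$ on an outer piece. The maximum principle extends the bound to the caps.
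\end{proof}

\subsubsection{The inequality}
Every marked point lies in an inner piece. No inner piece contains two, since the $y_i$ are distinct. By Lemma \ref{bloch} and \eqref{stretch}, at most one cap of each outer piece is marked.

Let $e$ be the number of circles along which we have cut, and let $\iota$ be the number of inner pieces. Then $\sum_P\val(P)=e+2a$. Additivity of the Euler characteristic gives
$$g'-1=e-\kappa-\iota+\text{(sum of the genera of all pieces)}.$$
Combining these facts,
\begin{equation}\label{chain}
n\ \le\ \#\{P\,|\val(P)\ge2\}+\kappa\ \le\ \sum_P\big(\val(P)-1\big)+\kappa\ \le\ 2a+g'-1+2\kappa\ \le\ n'\ \le\ n.
\end{equation}
All five inequalities are equalities. From left to right, they say:
\begin{enumerate}
\item every inner piece other than a cap is marked, and every outer piece has exactly one marked cap,
\item every valence is at most $2$,
\item every piece has genus $0$,
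\item $\kappa=b$, so every outer piece maps isomorphically to $Y$,
\item $C=C'$.
\end{enumerate}

\subsubsection{The diagram}
Let $J$ be the set of labels of the marked points lying in caps. For $j\in J$, let sheet $j$ be the outer piece with a cap containing $p_j$, together with all its caps. By (4), the degree of $y$ on an inner piece is its number of boundary circles. So $y$ maps each sheet isomorphically to a region in $\pone$. By Lemma \ref{bloch}, $|x/x_j|$ lies between $K^{-1}$ and $K$ on sheet $j$.

The remaining pieces have valence $2$. There is one for each label $i\notin J$, namely the piece $P_i$ over $D_i$ containing $p_i$. There are three cases.

\vspace{6pt}
\noindent$\bullet$ {\em Two boundary circles.} Then $P_i$ is an annulus on which $x$ has no zero or pole. It joins two distinct sheets, which we name $i^-<i^+$. The maximum principle for $x$ and $1/x$, together with \eqref{stretch}, gives $i^-<i<i^+$. Let $w_i$ be the winding number of $x$ along the circle on sheet $i^+$. The winding number along the other circle is $-w_i$. As $|x|>|x_i|$ on the first circle and $|x|<|x_i|$ on the second, $w_i$ is the number of zeros of $x-x_i$ in $P_i$. One of them is $p_i$, so $w_i\ge1$.

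By Riemann-Hurwitz, the double cover $P_i\to D_i$ has two branch values $\beta\neq\beta'$, and it is determined by them. It is therefore
$$zz'=\Big(\frac{\beta-\beta'}{4}\Big)^2,\qquad y=\frac{\beta+\beta'}{2}+z+z'.$$
This is the neck of Section \ref{models}, with the coordinates of $p_i$ as parameters. They are nonzero. Their sum and product tend to $0$, since $\beta,\beta'\to y_i$. So both parameters tend to $0$.

\vspace{6pt}
\noindent$\bullet$ {\em One boundary circle}, on sheet $j$. Then $P_i$ maps isomorphically to $D_i$ and contains one simple zero or pole $q_i$ of $x$. For a zero, the maximum principle gives $i<j$, and we set $(i^-,i^+)=(0,j)$. For a pole, it gives $j<i$, and we set $(i^-,i^+)=(j,n+1)$. In both cases $w_i=1$. The parameter $y_i-y(q_i)$ is nonzero and tends to $0$.

\vspace{6pt}
\noindent$\bullet$ {\em No boundary.} Then $x$ has degree $1$ on $P_i$, so $P_i$ is the line $y=y_i$. We set $(i^-,i^+)=(0,n+1)$ and $w_i=1$.

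\vspace{6pt}
Since $x$ has no zero or pole on sheet $j$, its winding numbers along the boundary circles of the sheet sum to zero. This is condition (iii). We have found a diagram $\Gamma$ and parameters $\zeta_m\to 0$ for which $f_m$ has type $(\Gamma,\zeta_m)$. In particular, $\Gamma$ has genus $g$ and class $(d_1,d_2)$. There are finitely many such diagrams, so $\Gamma$ is constant along a subsequence. Proposition \ref{cut} is proven. \qed

\subsection{Gluing}\label{gluing}

\begin{Proposition}\label{glue}
Let $\Gamma$ be a diagram with $n$ labels, and let the polydisc $\Omega$ be sufficiently small. For all large $m$, there are exactly $\mult(\Gamma)$ maps of type $(\Gamma,\zeta)$ with $\zeta\in\Omega$. They are immersions without automorphisms.
\end{Proposition}

The lines in part (b) of a map involve no choices, so the task is to find the functions $x$ on the curves $C_\zeta$. We will shrink $\Omega$ several times, independently of $m$.

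\subsubsection{The differential}
We first construct the only candidate for $dx/x$. Let $\omega_\zeta$ be the dualizing sheaf of $C_\zeta$, and let $q=\sum q_i$.

\begin{Lemma}\label{diff}
For $\zeta$ near $0$, there is a unique $\eta\in H^0(C_\zeta,\omega_\zeta(q))$ with $\int_{\gamma_\phi}\eta=2\pi\ii\,w_\phi$ for all flags $\phi$. It depends holomorphically on $\zeta$.
\end{Lemma}

\begin{proof}
Grauert's theorem \cite[Ch.~10]{GR} states that, for a line bundle on a proper flat family over a complex manifold, the spaces of sections on the fibers form a holomorphic vector bundle if their dimension is constant. By duality, $h^1(\omega_\zeta(q))$ is the number of connected components of $C_\zeta$ disjoint from $q$. This number and the Euler characteristic are independent of $\zeta$, so the theorem applies.

Let $\Lambda$ be the space of vectors $(\lambda_\phi)$ whose entries sum to zero over the flags of each floor, and over the flags of each edge having two. By Cauchy's theorem, the periods $\frac{1}{2\pi\ii}\int_{\gamma_\phi}$ define a map from our vector bundle to the trivial bundle with fiber $\Lambda$. The curve $C_0$ is a union of copies of $\pone$. The sections of $\omega_0(q)$ are exactly the forms equal to
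$$\sum_{\phi=(j,i)}\lambda_\phi\frac{dy}{y-y_i}$$
on sheet $j$, for $\lambda\in\Lambda$. So the period map is an isomorphism at $\zeta=0$, and hence nearby. Finally, $(w_\phi)\in\Lambda$ by (iii).
\end{proof}

\subsubsection{The equations}
Suppose no $\zeta_\phi$ vanishes. Sheet $j$, with the adjacent pieces $P_i$ attached and the points $q_i$ removed, is a planar surface. Its homology is generated by the $\gamma_\phi$, so all the periods of $\eta$ there lie in $2\pi\ii\Z$. The function
$$\xi_j=x_j\exp\int_{p_j}\eta$$
is therefore single valued on this surface, and it extends meromorphically across the $q_i$.

If $x$ defines a map of type $(\Gamma,\zeta)$, then $dx/x=\eta$ by Lemma \ref{diff}, so $x=\xi_j$ wherever $\xi_j$ is defined. Thus $x$ is unique, and
\begin{equation}\label{eqs}
\xi_j(p_i)=x_i\qquad\text{for every flag }(j,i).
\end{equation}
Conversely, assume \eqref{eqs}. The two functions $\xi_{i^-}$ and $\xi_{i^+}$ on a neck have the same logarithmic derivative and the same value at $p_i$, so they agree. The $\xi_j$ then glue to a function $x$ of the required type. It remains to solve \eqref{eqs}, a system with one equation and one unknown for each flag.

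\subsubsection{The count}
Fix a flag $\phi=(j,i)$. Write $z=z_\phi$, and let $z'$ be the other coordinate on $P_i$, with $z'=0$ if the edge has only one flag. On the region $|z|,|z'|\le r/2$ of $P_i$, the Laurent expansion of $\eta$ takes the form
\begin{equation}\label{laurent}
\eta=\Big(w_\phi+\sum_{k>0}\big(c_kz^k+c_k'z'^k\big)\Big)\frac{dz}{z}=w_\phi\frac{dz}{z}+dG,
\qquad G=\sum_{k>0}\frac{c_kz^k-c_k'z'^k}{k}.
\end{equation}
Here $c'_k=0$ if the edge has only one flag. Otherwise, we have rewritten negative powers of $z$ as multiples of powers of $z'$, and used $dz/z=-dz'/z'$.

The coefficients $c_k$ and $c_k'$ are Cauchy integrals of $\eta$ over the circles $|z|=r/2$ and $|z'|=r/2$. These circles stay away from the nodes and from $q$ for all $\zeta\in\Omega$. So the coefficients are holomorphic on all of $\Omega$ and are uniformly $O((2/r)^k)$. Hence $G$ is a holomorphic function of $(z,z',\zeta)$ for $|z|,|z'|<r/2$ and $\zeta\in\Omega$.

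Let $o\in P_i$ be the point $z=r/4$. Integrate $\eta$ from $p_j$ to $o$ along a path which avoids the nodes and $q$ for all $\zeta\in\Omega$. Then integrate from $o$ to $p_i$ using \eqref{laurent}. Since $z(p_i)=\zeta_\phi$,
$$\xi_j(p_i)=x_j\,\zeta_\phi^{w_\phi}\,U_\phi(\zeta),\qquad U_\phi=(r/4)^{-w_\phi}\exp\Big(\int_{p_j}^o\eta+G(p_i)-G(o)\Big).$$
The function $U_\phi$ is holomorphic and nowhere zero on $\Omega$, and it does not depend on $m$. Choose a root and set $\theta_\phi=\zeta_\phi U_\phi^{1/w_\phi}$. The Jacobian of $\theta=(\theta_\phi)$ at $0$ is diagonal and invertible. After shrinking $\Omega$, the map $\theta$ is an isomorphism onto a neighborhood of $0$. In the new coordinates, \eqref{eqs} becomes
$$\theta_\phi^{\,w_i}=\begin{cases}x_i/x_j&\text{if }j=i^+,\\ x_j/x_i&\text{if }j=i^-.\end{cases}$$
The right sides are nonzero, and they tend to $0$ by (i) and \eqref{stretch}. For large $m$, the number of solutions in $\Omega$ is therefore $\prod_\phi|w_\phi|$. By (ii), this product is $\prod_iw_i^2=\mult(\Gamma)$. The solutions have no vanishing coordinate and tend to $0$.

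The function $y$ is a local coordinate on $C_\zeta$ except at the points $z=z'$ of the necks. At those points $z$ and $z'$ tend to $0$ as $m\to\infty$, so \eqref{laurent} shows $dx\neq0$. The maps are thus immersions. Every connected component of the domain contains a marked point where $y$, or $x$ in the case of a line, is a local coordinate. An automorphism is the identity near such a point, and hence everywhere. Proposition \ref{glue} is proven. \qed

\subsection{Proof of the main theorem}
For large $m$, Proposition \ref{glue} supplies $\sum_\Gamma\mult(\Gamma)$ solutions, where $\Gamma$ runs over the diagrams of genus $g$ and class $(d_1,d_2)$. They lie in $M^\circ$, and they are distinct because a map determines its type. If other solutions existed for infinitely many $m$, Proposition \ref{cut} would place a subsequence of them among those already listed, a contradiction. So the list is complete for large $m$, and \eqref{count} gives Theorem \ref{floor}. Together with Proposition \ref{wick}, this proves Theorem \ref{main}. \qed

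\section{Further directions}
The paper \cite{CP} also gives formulas for blow-ups of $\ponepone$ and for $E\times\pone$ with $E$ elliptic, which are not treated here. The blow-up formula involves the multiple cover contribution $(-1)^{d-1}/d^2$. It would be interesting to see that factor emerge from equations like \eqref{eqs}.

\end{document}
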